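\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}

\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Aff{\mathbb{A}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\cB{\mathcal{B}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cV{\mathcal{V}}
\newcommand\cW{\mathcal{W}}
\newcommand\fM{\mathfrak{M}}
\newcommand\fS{\mathfrak{S}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\newcommand\eps{\varepsilon}
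\newcommand\pr{\operatorname{pr}}
\newcommand\ev{\operatorname{ev}}
\newcommand\Mor{\operatorname{Mor}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\begin{document}

\title[Rational simple connectedness]{On the rational simple connectedness of wonderful compactifications and spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a large class of smooth projective spherical varieties, including all wonderful varieties without spherical roots of type N, are strongly rationally simply connected. We also prove that this fails for the variety of complete quadrics in $\PP^n$ when $n\geq 4$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The ground field is the field $\CC$ of complex numbers.

\subsection{Rational simple connectedness}

We call a dominant rational map of irreducible varieties an {\em RC map} if its general fiber is irreducible and birational to a rationally connected projective variety.

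Let $X$ be a smooth projective rationally connected variety. Following de Jong and Starr \cite{dJS}, one regards the rational curves through given points of $X$ as an algebraic path space, and asks whether this space is again rationally connected. A curve class is {\em nef} if it is nonnegative on all effective divisors.

\begin{definition}\label{def:rsc}
$X$ is {\em strongly rationally simply connected} if for each $m\geq2$ there is a curve class $\beta_0$ with the following property. For every integral class $\beta$ with $\beta-\beta_0$ nef, some component $M\subset\overline M_{0,m}(X,\beta)$ generically parametrizes maps from smooth curves, and $\ev:M\to X^m$ is an RC map.
\end{definition}

In Picard number one this is the usual notion, see \cite[Definition 1.1]{JZhu}. In higher Picard number it concerns all sufficiently positive classes, whereas \cite{FGP} considers one ray of classes.

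\subsection{Main results}

Let $G$ be a connected reductive group with Borel subgroup $B$, and let $X$ be a smooth projective spherical $G$-variety. Its effective cone is generated by the finite set $\cB$ of $B$-stable prime divisors.

\begin{assumption}\label{assu}\
\begin{enumerate}
\item $X$ has no spherical root of type N, that is, no spherical root is twice a root of $G$.
\item Every spherical root which is a simple root pairs nontrivially with the valuation of some $G$-stable prime divisor of $X$.
\end{enumerate}
\end{assumption}

Condition (2) is automatic if $X$ is toroidal, in particular if $X$ is wonderful. It is vacuous if all colors are of type (b).

\begin{thm}\label{thm:main}
Suppose that $X$ satisfies Assumption \ref{assu}. For each $m\geq1$ there is an integer $d_0$ such that the following holds for every $\beta\in\Hom(\Pic X,\ZZ)$ with $b\cdot\beta\geq d_0$ for all $b\in\cB$. The free maps $\PP^1\to X$ of class $\beta$ form an irreducible variety $M_\beta$, and for every subscheme $Z\subset\PP^1$ of length $m$, the restriction
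\[
M_\beta\to\Mor(Z,X)
\]
is an RC map. In particular, $X$ is strongly rationally simply connected.
\end{thm}

For toroidal $X$, write $\fM_\Gamma(X)$ for the stack of genus zero stable log maps with discrete data $\Gamma$, where $X$ carries the log structure of its boundary. We always assume that the contact orders in $\Gamma$ add up to the degrees of its class $\beta$ on the boundary divisors.

\begin{thm}\label{thm:log}
Let $X$ be toroidal without spherical roots of type N. For each $m\geq 1$ there is an integer $d_0$ with the following property. Suppose that $\Gamma$ has
\begin{itemize}
\item $m$ markings of contact order zero;
\item $d_b\geq d_0$ markings transversal to $b$, for each boundary divisor $b$;
\item any number of further markings with arbitrary contact orders;
\end{itemize}
and that $D\cdot\beta\geq d_0$ for every color $D$. Then $\fM_\Gamma(X)$ is irreducible. Evaluation at the $m$ markings is an RC map from the quotient of its coarse moduli space by $\prod_b\fS_{d_b}$ to $X^m$.
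\end{thm}

The hypothesis on roots of type N cannot be dropped.

\begin{thm}\label{thm:quadrics}
Let $X$ be the wonderful variety of complete quadrics in $\PP^n$, with $n\geq4$. For even $d>0$, let $\beta_d$ be the class of degree $d$ on each boundary divisor. There are free maps of class $\beta_d$. On any component of $\overline M_{0,3}(X,\beta_d)$ containing one, every component of a general nonempty fiber of $\ev$ has nonnegative Kodaira dimension. In particular, $X$ is not strongly rationally simply connected.
\end{thm}

Theorems \ref{thm:main} and \ref{thm:log} are deduced from Proposition \ref{prop:induction}, and Theorem \ref{thm:quadrics} from Proposition \ref{prop:no-pole}.

\begin{remark}
Theorem \ref{thm:main} applies, for example, to
\begin{itemize}
\item all smooth projective bi-equivariant compactifications of connected reductive groups, and more generally all smooth projective spherical varieties of minimal rank;
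\item all smooth projective horospherical varieties;
\item all smooth projective toroidal embeddings of $GL_{p+q}/(GL_p\times GL_q)$, or of a spherical $G/H$ with $H\subset B$.
\end{itemize}
\end{remark}

\begin{remark}
Chen and Zhu \cite{CZ} proved that $\fM_\Gamma(X)$ is irreducible and unirational for wonderful compactifications whose colors are of type (b), extending the work of Kim and Pandharipande \cite{KP} on flag varieties. These results concern the whole moduli space. They do not control the fibers of the evaluation at several points, which the group action cannot move independently.

Strong rational simple connectedness is known for general complete intersections of low degree \cite{dJS}, for flag varieties of Picard number one \cite{dJHS,BCMP,JZhu}, and, along the anticanonical ray, for del Pezzo surfaces of degree at least five \cite{FGP}. See \cite{YZhu,Rosset} for results on flag varieties of higher Picard number. The closest earlier result is the recent theorem of J.~Zhu \cite{JZhu} for horospherical varieties of Picard number one. Its proof uses their classification and very twisting surfaces, and gives a degree bound linear in $m$. Our proof uses neither, and we do not estimate $d_0$.
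\end{remark}

\begin{remark}
Assumption \ref{assu} allows colors of type (a). It excludes colors of type (a$'$), and also the doubled spherical roots of types $B_n$ and $G_2$, which are allowed in \cite{CZ}. We do not decide exactly which varieties with roots of type N are strongly rationally simply connected, nor whether condition (2) is necessary.
\end{remark}

\begin{remark}
The description of curves by poles and principal parts is due to Boyer, Hurtubise and Milgram \cite{BHM} in a related setting. It also underlies the Zastava spaces of \cite{FM,SW}. The rank condition in Lemma \ref{lem:birch} is Birch's \cite{Birch}. Kodaira dimensions of spaces of rational curves on hypersurfaces were studied by Starr \cite{Starr}.
\end{remark}

\subsection{Organization of the paper}

The open $B$-orbit of $X$ is the product of a unipotent group and a torus. The torus part of a rational curve is given by polynomials, and its unipotent part by principal parts at the points where it meets the colors. Section \ref{sec:arcs} studies these principal parts.

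In Section \ref{sec:param} we sweep out the relevant spaces by affine spaces on which evaluation is polynomial, of degree bounded independently of $\beta$. This is where Assumption \ref{assu} is needed. Section \ref{sec:special} shows that these polynomials have high rank, by specializing a curve to many small clusters. Theorems \ref{thm:main} and \ref{thm:log} follow in Section \ref{sec:rc} by induction on the colors.

For complete quadrics the principal parts involve square roots. In Section \ref{sec:quadrics} we use the resulting ramification to write down a pluricanonical form.

\subsection{Notations}

We replace $G$ by a finite cover which is the product of a torus and a simply connected group. Fix a maximal torus $T\subset B$, with set of simple roots $S$. At a point $w\in\Aff^1$ we write $\cO=\CC[[t-w]]$ and $K=\CC((t-w))$.

We use two properties of RC maps without further comment. A composition of RC maps is RC \cite{GHS}. If $V'\dashrightarrow V$ is dominant and the composite $V'\dashrightarrow V\dashrightarrow Y$ is RC, then $V\dashrightarrow Y$ is RC.

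Assumption \ref{assu} is in force in Sections \ref{sec:arcs}--\ref{sec:rc}.

\section{Arcs on spherical varieties}\label{sec:arcs}

\subsection{Colors and spherical roots}

Let $X^\circ$ be the open $B$-orbit, and $\Lambda$ the lattice of weights $\chi$ of the $B$-semi-invariant rational functions $f_\chi$. For $b\in\cB$, define $v_b\in\Lambda^\vee$ by $\la v_b,\chi\ra=\operatorname{ord}_bf_\chi$. There is an exact sequence of lattices
\begin{equation}\label{equ:pic}
0\to\Lambda\to\ZZ^{\cB}\to\Pic X\to0.
\end{equation}
We call $d\in\ZZ_{\geq0}^{\cB}$ {\em balanced} if $\sum d_bv_b=0$. Balanced vectors correspond to nef classes $\beta$, by $d_b=b\cdot\beta$.

The set $\Sigma$ of spherical roots consists of the primitive elements of $\Lambda$ which minimally define the valuation cone $\cV=\{v \mid \la v,\gamma\ra\leq0 \text{ for } \gamma\in\Sigma\}$. Let $S^p$ be the set of simple roots moving no color. We recall the following from \cite{Luna} and \cite[Section 30]{Timashev}, taking Assumption \ref{assu}(1) into account.
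\begin{enumerate}
\item[(F1)] The spherical roots are linearly independent, and are nonnegative rational combinations of simple roots. If $b$ is $G$-stable, then $v_b\in\cV$. The set $S^p$ is orthogonal to $\Lambda$.
\item[(F2)] A root $\alpha\in S\cap\Sigma$ moves two colors, which are of type (a). For a color $D$ of type (a) and $\gamma\in\Sigma$, we have $\la v_D,\gamma\ra\leq0$ unless $\gamma$ is a simple root moving $D$.
\item[(F3)] Any other $\alpha\in S\smallsetminus S^p$ moves a single color $D$, which is of type (b), and $v_D=\alpha^\vee|_\Lambda$. If $\alpha'\neq\alpha$ also moves $D$, then $\alpha+\alpha'$ or $\frac12(\alpha+\alpha')$ lies in $\Sigma$.
\item[(F4)] The weight of the canonical section of $b\in\cB$ pairs with $\alpha^\vee$ to $1$ if $\alpha$ moves $b$, and to $0$ otherwise.
\item[(F5)] In every spherical root, some simple root has coefficient $1$ or $\frac12$.
\end{enumerate}
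The last fact is read off from the list of spherical roots, in which the only exceptions are the roots of type N.

We divide the colors into {\em blocks}. Each color of type (b) is a block, and the colors of type (a), if there are any, together form one block. For a set $I$ of blocks, let $S_I$ be the set of simple roots moving its colors, and $L_I$ the Levi subgroup with simple roots $S_I\cup S^p$. Let $\Sigma_I$ be the set of spherical roots in the span of $S_I\cup S^p$. For a single block $\kappa$ we write $S_\kappa$, $L_\kappa$, $\Sigma_\kappa$. A divisor $b\in\cB$ is {\em outside $I$} if it is not a color of a block in $I$.

\begin{lemma}\label{lem:comb}\
\begin{enumerate}
\item If $b$ is outside $I$, then $v_b$ is nonpositive on $\Sigma_I$.
\item If $\kappa$ is of type (a), then $\Sigma_\kappa=S_\kappa$. Otherwise $|\Sigma_\kappa|\leq1$.
\item Suppose that $I\neq\emptyset$ and $\Sigma_\kappa\neq\emptyset$ for all $\kappa\in I$. Then $\Sigma_I=\bigsqcup_{\kappa\in I}\Sigma_\kappa$, and $v_b$ is nonzero on $\Sigma_I$ for some $b$ outside $I$.
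\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from (F1)--(F3). An element of $\Lambda_\QQ$ in the span of $S_I\cup S^p$ is determined by its pairings with the coroots of $S_I$, and two roots moving the same color of type (b) give the same pairing. Hence $|\Sigma_I|$ is at most $|S_I\cap\Sigma|$ plus the number of blocks of type (b) in $I$. This gives (2) and the first part of (3).

If $I$ contains the block of type (a), the last assertion is Assumption \ref{assu}(2). Otherwise write $\Sigma_I=\{\gamma_D\}_{D\in I}$. For a Weyl invariant inner product, (F1) and (F3) give $(\gamma_D,\chi)=k_D\la v_D,\chi\ra$ for all $\chi\in\Lambda$, with $k_D>0$. A complete intersection curve gives a balanced $d$ with positive entries. If all $v_b$ with $b$ outside $I$ vanished on $\Sigma_I$, then $\sum_{D\in I}(d_D/k_D)\gamma_D$ would be orthogonal to $\Sigma_I$, hence zero. This contradicts (F1).
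\end{proof}

\subsection{The local structure}

The local structure theorem \cite[Theorem 2.3]{Knop94} reads as follows. Let $\delta$ be an effective $B$-stable divisor on a smooth $G$-variety, with stabilizer $Q$. Then the complement of $\delta$ is $R_u(Q)\times Y$, for a closed subvariety $Y$ stable under the standard Levi subgroup of $Q$.

Choose a smooth complete toroidal variety $\tilde X$ with a birational $G$-morphism to $X$. Taking for $\delta$ the sum of the colors of $\tilde X$, we obtain an open subset $U\times\bar A$. Here $U$ is the unipotent radical of the stabilizer of $X^\circ$, and $\bar A$ is a toric variety whose fan has support $\cV$ \cite[Section 29]{Timashev}. The functions $f_\chi$ identify its open orbit with $A=\Hom(\Lambda,\Gm)$. Thus
\[
X^\circ=U\times A,
\]
and we speak of the $U$-part $u$ and the $A$-part $z$ of a point $x=u\cdot z$. A cocharacter $\mu$ of $T$ acts on $A$ through $-\mu|_\Lambda$. Put $U_I=U\cap L_I$, and let $\pr_I:U\to U_I$ be the natural quotient homomorphism.

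Now fix a block $\kappa$. Removing only the colors outside $\kappa$ from $\tilde X$ leaves $R_\kappa\times\bar Y_\kappa$, where $R_\kappa=\ker(\pr_\kappa)$ and $\bar Y_\kappa$ is a spherical $L_\kappa$-variety with weight lattice $\Lambda$. Let $Y_\kappa$ be its open orbit, and $C_\kappa$ the identity component of $\operatorname{Aut}_{L_\kappa}(Y_\kappa)$. This torus acts on $\bar Y_\kappa$. Its action on the $f_\chi$ identifies its rational cocharacters with the largest linear subspace in the valuation cone of $Y_\kappa$ \cite[Section 6]{Knop91}.

Apply the local structure theorem to $L_\kappa\times C_\kappa$ acting on $\bar Y_\kappa$ and to the colors in $\kappa$. This gives a second $T$-stable section of $U\times\bar A\to\bar A$, which is also $C_\kappa$-stable. It is the graph of a $T$-equivariant morphism $\psi_\kappa:\bar A\to U$. Every $x\in X^\circ$ is uniquely written as
\begin{equation}\label{equ:decomp}
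x=r\cdot u_\kappa\cdot\psi_\kappa(z)\cdot z,\qquad r\in R_\kappa,\quad u_\kappa\in U_\kappa,\quad z\in A,
\end{equation}
where $u_\kappa\psi_\kappa(z)z\in Y_\kappa$. Since $\psi_\kappa$ is equivariant and regular on $\bar A$, we have
\begin{equation}\label{equ:psi}
\log\psi_\kappa(z)=\sum_\alpha c_\alpha f_{-\alpha}(z)e_\alpha,
\end{equation}
where $\alpha$ runs over the roots of $U$ lying in $\Lambda$ and in the cone spanned by $\Sigma$. The roots surviving in $\pr_I\psi_\kappa$ lie in the cone spanned by $\Sigma_I$.

By a {\em coweight} of $L_I$ we mean an integer valued linear form $\mu$ on its root lattice. It defines an action $u\mapsto \mu(s)u\mu(s)^{-1}$ of $\Gm$ on $U_I$. This action is polynomial in $s$ if $\mu$ is nonnegative on the roots of $U_I$.

\begin{lemma}\label{lem:theta}
Let $v\in\Lambda^\vee$, and let $\mu$ be a coweight of $L_\kappa$ with $\la\mu,\gamma\ra=-\la v,\gamma\ra$ for all $\gamma\in\Sigma_\kappa$. In the coordinates (\ref{equ:decomp}), the formula
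\[
\vartheta_{\mu,v}(s):(r,u_\kappa,z)\mapsto\big(r,\ \mu(s)u_\kappa\mu(s)^{-1},\ v(s)z\big)
\]
extends to a $\Gm$-action on $R_\kappa\times Y_\kappa$. It preserves the open $B$-orbit $D^\circ$ of each color $D\in\kappa$.

If $\Sigma_\kappa=\emptyset$, then $Y_\kappa$ is a $C_\kappa$-torsor over the flag variety of $L_\kappa$ with open cell $U_\kappa$, the projection being $u_\kappa\psi_\kappa(z)z\mapsto u_\kappa$.
\end{lemma}

\begin{proof}
The valuation cone of $Y_\kappa$ contains $\cV$, by restriction of valuations to $\CC(X)^{R_\kappa}=\CC(Y_\kappa)$. It also contains $\pm\zeta|_\Lambda$ for every central cocharacter $\zeta$ of $L_\kappa$. Choose $\zeta$ positive on the simple roots not in $L_\kappa$. If $v'$ is orthogonal to $\Sigma_\kappa$, then $\pm v'-k\zeta|_\Lambda\in\cV$ for $k\gg0$. So $v'$ is a rational cocharacter of $C_\kappa$.

Extend $\mu$ to a rational cocharacter $\tilde\mu$ of $T$, and apply this to $v'=v+\tilde\mu|_\Lambda$. For divisible $k$, the action $\vartheta_{\mu,v}(s^k)$ on $Y_\kappa$ is then given by a cocharacter of $T\times C_\kappa$. The $k$-th roots of unity act trivially on a dense open set, so the action descends. A color $D\in\kappa$ is not $L_\kappa$-stable, so it meets $R_\kappa\times Y_\kappa$, and $D^\circ\cap Y_\kappa$ is stable under $T\times C_\kappa$.

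If $\Sigma_\kappa=\emptyset$, the valuation cone of $Y_\kappa$ is the whole space. So $Y_\kappa$ is horospherical \cite[Section 6]{Knop91}, and is a $C_\kappa$-torsor over the stated flag variety. The graph of $\psi_\kappa|_A$ is stable under $T\times C_\kappa$, hence is the fiber over the $T$-fixed point of the open cell.
\end{proof}

\subsection{Arcs through a color}

Let $D\in\kappa$. A {\em $D$-arc} is a point of $X(\cO)$ meeting $D$ transversally at a point of $D^\circ$. It has coordinates (\ref{equ:decomp}) over $K$, with $r\in R_\kappa(\cO)$ and $z\in v_D(t-w)A(\cO)$. Its {\em principal part} is the coset
\[
U(\cO)\,u=U(\cO)\,u_\kappa\psi_\kappa(z).
\]
The group $B(\cO)$ and the operators $\vartheta_{\mu,v}(s)$ with $s\in\cO^\times$ act on $D$-arcs.

The coordinates of $(x,x')\mapsto\log (u(x)u(x')^{-1})$ vanish on the diagonal and have poles of bounded order along $D\times X$ and $X\times D$. Hence the principal part depends only on a jet of bounded order. We fix such an order for all colors, and simply speak of the {\em jet} of a $D$-arc.

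\begin{lemma}\label{lem:arcs}
Let $F_D\in\cO$ have order one, and let $F_b\in\cO^\times$ for $b\neq D$. The $D$-arcs with $A$-part $\prod v_b(F_b)$ are the lifts of the arc $(F_b)$ along a fixed smooth morphism to $\Aff^{\cB}$. Their jets form an irreducible rational variety.
\end{lemma}

\begin{proof}
Let $\hat X\to X$ be the universal torsor, with a lift of the $G$-action. The canonical sections $x_b$ define $\pi:\hat X\to\Aff^\cB$. By (\ref{equ:pic}), the preimage $\hat X^\circ$ of $X^\circ$ is $U\times\Gm^\cB$, and the arcs in question correspond to the lifts of $(F_b)$ centered over $D^\circ$. It suffices to show that $\pi$ is smooth at the points over $D^\circ$, and that these points form an irreducible rational variety in each fiber over $\{0\}\times\Gm^{\cB\smallsetminus D}$. The torus $T\times\Hom(\Pic X,\Gm)$ permutes these fibers transitively.

Let $\alpha$ move $D$, and let $P_\alpha$ and $SL_2$ be the corresponding subgroups of $G$. The open set $\hat X_\alpha=SL_2\cdot\hat X^\circ$ is $P_\alpha$-stable and contains the points over $D^\circ$. By (F4), $x_D$ generates a two-dimensional $SL_2$-module with weight basis $x_D,y_D$, on which $R_u(P_\alpha)$ acts trivially.

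Suppose that $D$ is of type (b). The other $x_b$ are $SL_2$-invariant, so we have an equivariant map
\[
(x_D,y_D,(x_b)):\hat X_\alpha\to(\Aff^2\smallsetminus0)\times\Gm^{\cB\smallsetminus D}.
\]
Over $x_D\neq0$ it is a trivial bundle with fiber the affine space $U\cap R_u(P_\alpha)$. By equivariance it is an affine space bundle everywhere. Thus $\pi$ is smooth on $\hat X_\alpha$, and its fibers over $x_D=0$ are affine space bundles over $\Gm$.

Suppose that $\alpha$ moves a second color $D'$. The determinant $x_Dy_{D'}-x_{D'}y_D$ is nonzero, since otherwise $x_D$ would divide $y_D$ and $\alpha$ would not move $D$. It is $B$-semi-invariant and $SL_2$-invariant, so it is a multiple of a monomial in the $x_b$ with $b\neq D,D'$. As before, $\hat X_\alpha$ is an affine space bundle over the variety of tuples of nonzero $(x_b)_{b\neq D,D'}$ together with a $2\times2$ matrix of this determinant. Where $x_{D'}\neq 0$, the map $\pi$ is therefore smooth, and its fibers are affine space bundles over $\Aff^1$.
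\end{proof}

\section{Parametrization of rational curves}\label{sec:param}

\subsection{Curves from principal parts}

We use the following form of partial fractions. Let $R$ be a $\CC$-algebra, let $w_1,\dots,w_s\in R$ have invertible differences, and let $\xi_i\in U_I(R((t-w_i)))$. Then there is a unique
\[
u\in U_I\big(R[(t-w_1)^{-1},\dots,(t-w_s)^{-1}]\big)
\]
such that $u(\infty)=1$ and $u\xi_i^{-1}$ is regular at $w_i$ for each $i$. This is clear for the additive group, and follows in general by induction along a central series. We call $u$ the {\em solution} with local data $\xi_i$.

\begin{construction}\label{cons:P}
For $d\in\ZZ^\cB_{\geq0}$ and a set $I$ of blocks, let $\cP_I(d)$ parametrize:
\begin{enumerate}
\item polynomials $F_b\in\CC[t]$ of degrees $d_b$, whose product is squarefree;
\item for each color $D$ of a block $\kappa\in I$ and each root $w$ of $F_D$, the jet of a $D$-arc at $w$ with $A$-part $z=\prod v_b(F_b)$.
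\end{enumerate}
Let $u_I$ be the solution with local data $\xi_w=\pr_I(u_\kappa\psi_\kappa(z))$.
\end{construction}

By Lemma \ref{lem:arcs}, $\cP_I(d)$ is smooth and irreducible, and for $I'\subset I$ the forgetful map to $\cP_{I'}(d)$ is RC. If $\kappa\notin I'$, then $\pr_{I'}u_\kappa=1$, and $\pr_{I'}\psi_\kappa(z)$ is regular at $w$ by (\ref{equ:psi}) and Lemma \ref{lem:comb}(1). Hence
\begin{equation}\label{equ:compatible}
\pr_{I'}(u_I)=u_{I'}.
\end{equation}

\begin{proposition}\label{prop:param}
Let $d$ be balanced, with corresponding class $\beta$, and let $I$ be the set of all blocks. Then $(g,p)\mapsto g\cdot u_I\cdot z$ is a dominant rational map $U\times\cP_I(d)\dashrightarrow M_\beta$. In particular, $M_\beta$ is irreducible.
\end{proposition}

\begin{proof}
The map $f=gu_Iz$ sends $\infty$ to $X^\circ$, since $d$ is balanced. At a root of $F_D$ it is a $U(\cO)$-translate of a $D$-arc. At a root of $F_b$ with $b$ being $G$-stable, $u_I$ is regular, so $f$ is an arc in $U\times\bar A$ transversal to $b$ at a point of its open orbit. Thus $f$ has class $\beta$. These maps cover a dense subset of $X$, so the general one is free.

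Conversely, a general member of any component of $M_\beta$ sends $\infty$ to $X^\circ$, misses any given subset of codimension two, and is transversal to each $b$ \cite[Section II.3]{Kollar}. Its $A$-part is therefore $\prod v_b(F_b)$ with $F_b$ as in Construction \ref{cons:P}. It is a $D$-arc at each root of $F_D$, and its $U$-part is regular elsewhere. By uniqueness of the solution it has the form $gu_Iz$.
\end{proof}

\subsection{Polynomial families}\label{ss:families}

Fix a nonempty set $I$ of blocks. We define a subset $\cB_1\subset\cB$ and a coweight $\lambda$ of $L_I$ vanishing on $S^p$. Let $W^p$ be the Weyl group of $S^p$, and put $J=2|W^p|$.

\smallskip\noindent
{\em Case A: some block $\kappa_0=\{D_0\}$ in $I$ has $\Sigma_{\kappa_0}=\emptyset$.} By (F3), $S_{\kappa_0}$ is a single root. Let $\lambda$ be $1$ on it and $0$ on the other simple roots. Put $\cB_1=\emptyset$.

\smallskip\noindent
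{\em Case B: $\Sigma_\kappa\neq\emptyset$ for all $\kappa\in I$.} Let $\cB_1$ be the set of divisors outside $I$. For $\kappa\in I$, $b\in\cB_1$ and $1\leq j\leq J$, we choose a coweight $\mu_{\kappa bj}$ of $L_\kappa$ which is nonnegative on the roots of $U_\kappa$ and agrees with $-v_b$ on $\Sigma_\kappa$.

If $\kappa$ is of type (a), let it be $-v_b$ on $S_\kappa$ and $0$ on $S^p$. Otherwise $\Sigma_\kappa=\{\gamma\}$. By (F5), a positive integer multiple $\mu$ of some fundamental coweight of $L_\kappa$ has $\la\mu,\gamma\ra=1$. If $S_\kappa$ has two elements, (F3) gives two such coweights $\mu\neq\mu'$. If it has one element, put $\mu'=\mu$. Let $\mu_1,\dots,\mu_J$ list the translates of $\mu$ and $\mu'$ by all elements of $W^p$, and set
\[
\mu_{\kappa bj}=-\la v_b,\gamma\ra\,\mu_j.
\]
This has the required properties by Lemma \ref{lem:comb}(1), as $W^p$ fixes $\gamma$ and permutes the roots of $U_\kappa$. The sum $\sum_j\mu_j$ is zero on $S^p$ and positive on $S_\kappa$.

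Let $\lambda$ be the coweight restricting to $\sum_{b,j}\mu_{\kappa bj}$ on each $L_\kappa$. By Lemma \ref{lem:comb}(3),
\begin{equation}\label{equ:lambda}
\lambda=-J\sum_{b\in\cB_1}v_b\quad\text{on }\Sigma_I.
\end{equation}
We abbreviate $\vartheta_{\mu_{\kappa bj},v_b}$ to $\vartheta_{bj}$. These operators commute with each other and with $T(\cO)$.

\smallskip
In both cases $\lambda\neq0$, and on each $S_\kappa$ it is either everywhere positive or zero. In Case B this uses Lemma \ref{lem:comb}(3) and, for the block of type (a), Assumption \ref{assu}(2). Let $I'\subsetneq I$ be the set of blocks on which $\lambda$ vanishes. Then $U_I=N\rtimes U_{I'}$, and $\lambda$ grades the Lie algebra $\fn$ of $N$ in positive degrees. Put
\[
\fm=\CC^{\cB_1\times\{1,\dots,J\}}\oplus\fn,
\]
with the first summand in degree one. None of this depends on a curve class.

\begin{construction}\label{cons:family}
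A {\em type} $e$ is a balanced vector $d$ together with a decomposition $d_b=\sum_{j}e_{bj}$ into nonnegative integers for each $b\in\cB_1$. Let $\cW_I(e)$ be defined as $\cP_I(d)$, except that $F_b=1$ for $b\in\cB_1$. Define $\cW_{I'}(e)$ in the same way. We construct a vector space $E(e)$ and a dominant rational map
\begin{equation}\label{equ:sweep}
\cW_I(e)\times E(e)\dashrightarrow\cP_I(d).
\end{equation}

In Case A, $E(e)$ consists of the polynomials $y$ of degree less than $d_{D_0}$, or equivalently of the functions on the roots of $F_{D_0}$. We apply $\vartheta_{\lambda,0}(y(w))$ to the arc at each root $w$ of $F_{D_0}$.

In Case B, $E(e)$ consists of the tuples of polynomials $\sigma_{bj}$ of degrees at most $e_{bj}$. We put $F_b=\prod_j\sigma_{bj}$ for $b\in\cB_1$, and apply $\prod_{b,j}\vartheta_{bj}(\sigma_{bj})$ to all the arcs. The resulting map is dominant, because polynomials factor and the operators are invertible.

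Let $Z\subset\Aff^1$ be a subscheme of length $m$, and let $\omega\in\cW_I(e)$ be a point whose polynomials have no root on $Z$. Write $u_I=n\cdot u_{I'}$ at the image of (\ref{equ:sweep}), and define
\[
\Phi_\omega=\big((\sigma_{bj}|_Z),\ \log n|_Z\big):E(e)\dashrightarrow\fm\otimes\cO_Z.
\]
\end{construction}

\begin{lemma}\label{lem:poly}
The local data are polynomial on $E(e)$, and their images under $\pr_{I'}$ are constant. The component of $\Phi_\omega$ in degree $l$ is a polynomial of degree at most $l$, whose coefficients are regular in $\omega$.

The parts of degree exactly $l$ form a map $\Phi^{top}_\omega$ which is computed from the following {\em top data}. In Case B they are the local data themselves. In Case A they are
\[
\lambda(y(w))\,u_{\kappa_0}\,\lambda(y(w))^{-1}\cdot\pr_{I'}\psi_{\kappa_0}(z)
\]
at the roots of $F_{D_0}$, and $\pr_{I'}\xi_w$ at the other roots.
\end{lemma}

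\begin{proof}
Choose arcs extending the jets in $\omega$. By Lemma \ref{lem:arcs} this can be done in families, \'etale locally on $\cW_I(e)$.

In Case B, $u_\kappa$ is conjugated by $\prod\mu_{\kappa bj}(\sigma_{bj})$, which is a polynomial operation. The term of $\log\pr_I\psi_\kappa(z)$ indexed by $\alpha$ is multiplied by $\prod\sigma_{bj}^{-\la v_b,\alpha\ra}$. This is a polynomial by Lemma \ref{lem:comb}(1). By (\ref{equ:lambda}), multiplying all $\sigma_{bj}$ by a constant $c$ conjugates every local datum by $\lambda(c)$. The solution is then conjugated by $\lambda(c)$ as well. So the component of degree $l$ is homogeneous of degree $l$, and the images under $\pr_{I'}$ are homogeneous of degree zero.

In Case A, introduce one more variable $y_0$. Conjugate by $\lambda(y_0)$ the factor $\pr_I\psi_{\kappa_0}(z)$ at the roots of $F_{D_0}$, and the whole datum at the other roots. The same argument shows homogeneity in $(y,y_0)$. We recover $\Phi_\omega$ at $y_0=1$ and $\Phi_\omega^{top}$ at $y_0=0$.
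\end{proof}

\section{Specialization to clusters}\label{sec:special}

We keep the setting of Section \ref{ss:families}. The {\em rank} of a system of homogeneous polynomials on a vector space is the codimension of the cone where their differentials are linearly dependent. It does not increase under specialization, or under pullback by a linear map.

\begin{proposition}\label{prop:rank}
Given $m$ and $c$, there is $d_0$ with the following property. Every balanced $d$ with all $d_b\geq d_0$ underlies a type $e$ such that, for each $Z$ of length $m$, the system $\Phi_\omega^{top}$ has rank at least $c$ for general $\omega\in\cW_I(e)$.
\end{proposition}

\subsection{Residues of clusters}

A {\em cluster} is a point $\omega\in\cW_I(e)$, of any type, whose polynomials are monic. In Case A put $E^0(e)=E(e)$. In Case B let $E^0(e)\subset E(e)$ be defined by $\deg\sigma_{bj}<e_{bj}$. The {\em residue map}
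\[
\rho_\omega:E^0(e)\to\fm
\]
records the coefficient of $t^{e_{bj}-1}$ in each $\sigma_{bj}$, and the $\fn$-component of the coefficient of $t^{-1}$ in $\log u^{top}$. Here $u^{top}$ is the solution with the top data, expanded at $\infty$. The map $\rho_\omega$ is polynomial and vanishes at the origin.

We need the following interpolation theorem. On a smooth projective rationally connected variety, finitely many prescribed jets at distinct points of $\PP^1$ are realized by a map from $\PP^1$; see \cite{HT}, applied to a constant family. Attaching very free teeth and smoothing makes the pullback of the tangent bundle as positive as we wish, without changing the jets. After a general deformation the map is then, away from the given points, transversal to given divisors and disjoint from a given subset of codimension two.

\begin{lemma}\label{lem:span}
The images of the maps $\rho_\omega$, for all clusters $\omega$, span $\fm$.
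\end{lemma}

\begin{proof}
Let $x\in\fn$.

In Case B, put $v=J\sum_{b\in\cB_1}v_b$. The point $\exp(x/t)\cdot v(1/t)$ extends to an arc of $X$ at $\infty$. Choose $f:\PP^1\to X$ approximating it to high order and general elsewhere. The $A$-part of $f$ is $\prod v_b(F_b)$, with monic $F_b$ satisfying $\sum(\deg F_b)v_b=-v$. For $b\in\cB_1$ put
\[
\sigma_{b1}=F_b,\qquad\sigma_{bj}=1\ \ (j>1),\qquad e_{bj}=1+\deg\sigma_{bj}.
\]
Together with the degrees of the other $F_b$, this is a type. Applying $\prod\vartheta_{bj}(\sigma_{bj})^{-1}$ to the arcs of $f$ through the colors of $I$ gives a cluster $\omega$. By (\ref{equ:compatible}), the solution at $(\omega,\sigma)$ is the image under $\pr_I$ of the $U$-part of $f$. So $\rho_\omega(\sigma)=((1,\dots,1),x)$. Differences of such vectors span $\fn$. Rescaling the $\sigma_{bj}$ separately shows that the span surjects onto $\fm/\fn$.

In Case A, consider the flag variety of $G$ with open cell $U$, and let $D_\flat$ be its color moved by the root in $S_{\kappa_0}$. Choose a rational curve in it with $U$-part $\exp(x/t+O(t^{-2}))$ at $\infty$ and general elsewhere. Write the image of its $U$-part under $\pr_I$ as $n_\flat\cdot h$, with $n_\flat\in N(\CC(t))$ and $h\in U_{I'}(\CC(t))$. For a flag variety all the maps $\psi$ are trivial. So (\ref{equ:decomp}) shows that $n_\flat$ is regular except at the points $w$ where the curve meets $D_\flat$. At such a point $h$ is regular, and
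\[
N(\cO)\,n_\flat=N(\cO)\,h\,u_w\,h^{-1},
\]
where $u_w\in U_{\kappa_0}(K)$ defines an arc in the flag variety of $L_{\kappa_0}$, transversal to the open orbit in its color.

By Lemma \ref{lem:theta}, this arc lifts to a $D_0$-arc $u_w\psi_{\kappa_0}(z)z$. Choose $f:\PP^1\to X$ which sends $\infty$ to the identity of $U\times A$, approximates $h\,u_w\psi_{\kappa_0}(z)z$ to high order at each of these points $w$, and is general elsewhere. It defines a cluster $\omega$, for which $u_{I'}$ approximates $h\cdot\pr_{I'}\psi_{\kappa_0}(z)$ at $w$. Let $y$ be $1$ at these points and $0$ at the other roots of $F_{D_0}$, and write $u^{top}=n\cdot u_{I'}$. The formula for the top data shows that $n$ and $n_\flat$ have the same principal parts everywhere. Hence $n=n_\flat$, and $\rho_\omega(y)=x$.
\end{proof}

\subsection{Gluing of clusters}

Let $\omega_1,\dots,\omega_s$ be clusters of types $e^1,\dots,e^s$, and put $e=\sum e^i$. Choose distinct points $p_1,\dots,p_s\in\Aff^1\smallsetminus Z$.

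\begin{lemma}\label{lem:glue}
For general $\omega\in\cW_I(e)$, the rank of $\Phi_\omega^{top}$ is at least the rank of
\begin{equation}\label{equ:limit}
\sum_i\rho_{\omega_i}\otimes\frac1{t-p_i}\Big|_Z:\ \bigoplus_iE^0(e^i)\to\fm\otimes\cO_Z.
\end{equation}
\end{lemma}

\begin{proof}
We construct a $\CC((\eps))$-point $\omega(\eps)$ of $\cW_I(e)$ and a linear map $\bigoplus E^0(e^i)\to E(e)$ over $\CC((\eps))$. Put $\tau_i=(t-p_i)/\eps$ and
\begin{align*}
F_b&=\prod_i\eps^{d_b^i}F_b^i(\tau_i)&&(b\notin\cB_1),\\
\sigma_{bj}&=\prod_l(t-p_l)^{e^l_{bj}}\cdot\sum_i\tau_i^{-e^i_{bj}}\sigma^i_{bj}(\tau_i)&&(b\in\cB_1).
\end{align*}
In Case A the linear map keeps the values of $y$ at corresponding roots.

For a sequence of integers $a=(a^l)$, put $c_i(a)=\eps^{a^i}\prod_{l\neq i}(p_i-p_l)^{a^l}$. As polynomials in $\tau_i$ we have
\[
F_b=c_i(d_b)\,F_b^i(\tau_i)\,(1+O(\eps)),\qquad\sigma_{bj}=c_i(e_{bj})\,(\sigma_{bj}^i(\tau_i)+O(\eps)).
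\]
Since every $d^l$ is balanced, $\prod_{b\in\cB}v_b(c_i(d_b))=1$.

The arcs of $\omega(\eps)$ are obtained from those of $\omega_i$, written in the variable $\tau_i$, in two steps. First translate by a $T$-valued power series congruent to $1$ modulo $\eps$, which accounts for the factors $1+O(\eps)$. It exists because $T\to A$ is smooth. Then apply $\prod\vartheta_{bj}(c_i(e_{bj}))^{-1}$. The resulting arcs have the required $A$-part. When the operators of Construction \ref{cons:family} are applied to them, the constants $c_i(e_{bj})$ cancel. Consequently the top data near $p_i$, in the variable $\tau_i$, are power series in $\eps$ which reduce to the top data of $\omega_i$.

Let $u^i_\eps$ be the solution with the top data near $p_i$ only, and $u_\eps$ the solution with all the top data. Expand each $(t-p_i-\eps w)^{-1}$ in powers of $\eps$. Then
\[
u^i_\eps=\exp\Big(\frac{\eps\,x_i}{t-p_i}+O(\eps^2)\Big),
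\]
where $x_i$ and $\rho_{\omega_i}$ have the same $\fn$-component. The expansion of $u_\eps(u^i_\eps)^{-1}$ has no pole at $p_i$. Together with $u_\eps(\infty)=1$, these conditions determine the expansion of $u_\eps$. They can be solved modulo every power of $\eps$ by partial fractions, and to first order the problem is additive. Therefore
\[
u_\eps=\exp\Big(\eps\sum_i\frac{x_i}{t-p_i}+O(\eps^2)\Big).
\]
Divide each $\sigma_{bj}|_Z$ by the unit $\prod_l(t-p_l)^{e^l_{bj}}$, which does not change the rank. The pullback of $\eps^{-1}\Phi^{top}_{\omega(\eps)}$ now specializes to (\ref{equ:limit}) at $\eps=0$. The lemma follows by semicontinuity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rank}]
By Lemma \ref{lem:span}, there are finitely many clusters whose residues span $\fm$. Take $k$ copies of each. If $d_0$ is large, then $d$ minus the sum of their degree vectors is nonnegative and balanced. Add one more cluster with this degree vector, and apply Lemma \ref{lem:glue}.

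Let $\eta$ be a nonzero linear form on $\fm\otimes\cO_Z$. One of the chosen clusters has a residue $x$ with $\eta(x\otimes\cO_Z)\neq0$. Any $m$ of the functions $(t-p_i)^{-1}$ form a basis of $\cO_Z$. Hence the composition of (\ref{equ:limit}) with $\eta$ is a sum of polynomials in disjoint sets of variables, of which at least $k-m+1$ are nonconstant. Its critical locus has codimension at least $k-m+1$. Letting $\eta$ vary, we find that (\ref{equ:limit}) has rank at least $k-m-m\dim\fm$. It remains to choose $k$ large.
\end{proof}

\section{Rational connectedness of the fibers}\label{sec:rc}

\subsection{The induction}

\begin{lemma}\label{lem:birch}
Let $P_1,\dots,P_h$ be polynomials on $\CC^q$ of degrees at most $\delta_1,\dots,\delta_h$, with $\delta_i\geq1$. Suppose that their parts of degrees $\delta_i$ have rank at least $c=\sum\delta_i+h+2$. Then $(P_i):\CC^q\to\CC^h$ is an RC map.
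\end{lemma}

\begin{proof}
If the differentials of the top parts are nowhere dependent, these parts are independent linear forms and the claim is clear. So we may assume $q\geq c$.

Let $V\subset\PP^q$ be defined by the homogenized equations of a fiber. The locus in $V$ where the Jacobian drops rank meets the hyperplane at infinity in dimension at most $q-c-1$. So it has dimension at most $q-c$. Thus $V$ is a normal complete intersection of positive dimension, hence irreducible. Its part at infinity has smaller dimension, by the same estimate. A general linear subspace of dimension $c-1$ misses the singular locus and cuts out a smooth Fano variety, which is rationally connected \cite[V.2.13]{Kollar}. Two general points of $V$ lie on such a section.
\end{proof}

\begin{proposition}\label{prop:induction}
Given $m$, there is $d_0$ such that for every set $I$ of blocks, every balanced $d$ with all $d_b\geq d_0$, and every $Z\subset\Aff^1$ of length $m$, the map
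\[
\big((F_b|_Z),\ u_I|_Z\big):\cP_I(d)\dashrightarrow(\cO_Z^\times)^\cB\times U_I(\cO_Z)
\]
is RC.
\end{proposition}

\begin{proof}
We use induction on $I$. For $I=\emptyset$ the map is linear, and dominant when $d_0\geq m$. Let $I\neq\emptyset$, and use the notation of Section \ref{ss:families}.

The number and the degrees of the components of $\Phi_\omega$ are bounded independently of $d$. By Proposition \ref{prop:rank} and Lemma \ref{lem:birch}, for large $d_0$ we can choose a type $e$ such that $\Phi_\omega$ is RC for general $\omega$. Multiplication $(\cO_Z^\times)^J\to\cO_Z^\times$ is RC, and so is the forgetful map $\cW_I(e)\to\cW_{I'}(e)$. Hence
\begin{equation}\label{equ:step}
\cW_I(e)\times E(e)\dashrightarrow\cW_{I'}(e)\times(\cO_Z^\times)^{\cB_1}\times N(\cO_Z)
\end{equation}
is RC.

For $b\in\cB_1$, the vector $v_b$ vanishes on $\Sigma_{I'}$, by (\ref{equ:lambda}) and Lemma \ref{lem:comb}(1). Applying $\prod_{b\in\cB_1}\vartheta_{0,v_b}(F_b)^{-1}$ to the arcs therefore gives a dominant map $\cP_{I'}(d)\to\cW_{I'}(e)$ which preserves $u_{I'}$. By the induction hypothesis,
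\[
\cW_{I'}(e)\dashrightarrow(\cO_Z^\times)^{\cB\smallsetminus\cB_1}\times U_{I'}(\cO_Z)
\]
is RC. Composing this with (\ref{equ:step}), we see that the map in the statement becomes RC after composition with the dominant map (\ref{equ:sweep}). So it is RC.
\end{proof}

\subsection{Stable maps and stable log maps}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Irreducibility is part of Proposition \ref{prop:param}. We may assume $\infty\notin Z$. Let $I$ be the set of all blocks. Since (\ref{equ:pic}) splits, $(\cO_Z^\times)^\cB\to A(\cO_Z)$ is RC. By Proposition \ref{prop:induction}, so is
\[
\cP_I(d)\dashrightarrow U(\cO_Z)\times A(\cO_Z)=\Mor(Z,X^\circ).
\]
The action map $U\times\Mor(Z,X^\circ)\to\Mor(Z,X^\circ)$ is RC as well. Proposition \ref{prop:param} now shows that $M_\beta\to\Mor(Z,X)$ is RC.

Let $\mathrm{Conf}_m$ be the rational variety of $m$-tuples of distinct points of $\PP^1$. We have shown that $M_\beta\times\mathrm{Conf}_m\to X^m\times\mathrm{Conf}_m$ is RC. Its source dominates a component of $\overline M_{0,m}(X,\beta)$, whose evaluation map is therefore RC.
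\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
The log tangent bundle of $X$ is globally generated \cite{BB}. So $\fM_\Gamma(X)$ is log smooth, and the maps from $\PP^1$ meeting the open $G$-orbit are dense in it. As in \cite[Section 4.1]{CZ}, a general $G$-translate of such a map sends its markings outside the colors, and meets each color $D$ in $D$-arcs.

The contact orders $c_1,\dots,c_s$ of the further markings are elements of $\cV\cap\Lambda^\vee$. Enlarge the index set $\cB$ by one index $b$ for each of them, with $v_b=c_i$ and $d_b=1$. Put $d_D=D\cdot\beta$ for the colors. The resulting vector $d$ is balanced. An arc avoiding the colors has contact order $c$ exactly when $u\in U(\cO)$ and $z\in c(t-w)A(\cO)$. The proof of Proposition \ref{prop:param} thus shows that $U\times\cP_I(d)\times\mathrm{Conf}_m$ dominates the quotient of $\fM_\Gamma(X)$ by $\prod\fS_{d_b}$. This parameter space remains irreducible after ordering the roots of the $F_b$. Hence $\fM_\Gamma(X)$ is irreducible.

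In Proposition \ref{prop:induction}, record for each new index the polynomial $F_b$ itself in place of $F_b|_Z$. The proof is unchanged if the new indices are never put in $\cB_1$, and have degree zero in all clusters except the last one in the proof of Proposition \ref{prop:rank}. In particular, $d_0$ does not depend on them. We conclude as in the proof of Theorem \ref{thm:main}.
\end{proof}

\section{Complete quadrics}\label{sec:quadrics}

\subsection{Curves of quadrics}

Let $X$ be the variety of complete quadrics in $\PP^n$, with $n\geq4$. A general symmetric matrix is $u\cdot\operatorname{diag}(\lambda_1,\dots,\lambda_{n+1})\cdot u^{T}$, with $u$ lower unitriangular. The colors $D_1,\dots,D_n$ are given by the leading principal minors. If $E_1,\dots,E_n$ are the boundary divisors, then $\chi_k=\lambda_{k+1}/\lambda_k$ has divisor $E_k+D_{k-1}+D_{k+1}-2D_k$, where $D_0=D_{n+1}=0$.

Let $C$ be the Cartan matrix of type $A_n$, and put
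\[
\theta_k=\frac{k(n+1-k)}4\geq1.
\]
Then $C\theta=(\frac12,\dots,\frac12)$, so $a_k:=D_k\cdot\beta_d=2d\theta_k$.

Consider the maps $f$ of class $\beta_d$ which send $\infty$ to the identity matrix and meet the $2n$ divisors transversally at distinct points. They satisfy
\[
\chi_k\circ f=\frac{s_k\Delta_{k-1}\Delta_{k+1}}{\Delta_k^2},
\]
with monic polynomials $\Delta_k$ of degree $a_k$ and $s_k$ of degree $d$, and with $\Delta_0=\Delta_{n+1}=1$. The matrix $u$ is regular away from the roots of the $\Delta_k$.

At a root $w$ of $\Delta_k$, Gaussian elimination over $\cO$ leaves a single $2\times2$ block
\[
\lambda_k\begin{pmatrix}1&r/(t-w)\\ r/(t-w)&r^2/(t-w)^2+\chi_k\end{pmatrix},\qquad r\in\CC,
\]
where $\lambda_k$ has a simple zero. The principal part of $u$ is the elementary matrix with entry $r/(t-w)$. The block is regular exactly when $r^2=-\lim_{t\to w}(t-w)^2\chi_k$.

Principal parts can be prescribed arbitrarily. Writing $r=y_k(w)/\Delta_k'(w)$, we see that our maps are parametrized bijectively by the variety $V$ of tuples $(\Delta_k,s_k,y_k)$, where $\prod\Delta_ks_k$ is squarefree, $\deg y_k<a_k$, and
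\begin{equation}\label{equ:sqrt}
y_k^2\equiv-s_k\Delta_{k-1}\Delta_{k+1}\pmod{\Delta_k}.
\end{equation}
It is a nonempty finite \'etale cover of an open subset of the affine space of the $(\Delta_k,s_k)$. As in Proposition \ref{prop:param}, $B\times V$ is birational to the space of free maps of class $\beta_d$.

\subsection{A pluricanonical form}

Let $z_1,\dots,z_N$ be the roots of all the $\Delta_k$ and $s_k$. Call two roots {\em adjacent} if one is a root of some $\Delta_k$ and the other is a root of $s_k$ or of $\Delta_{k\pm1}$. Define
\[
\kappa_{ij}=\begin{cases}1&\text{for two roots of the same }\Delta_k,\\ \theta_k&\text{for two roots of the same }s_k,\\ -\frac12&\text{for adjacent roots},\\0&\text{otherwise}.\end{cases}
\]
Put $\mu_i=-\frac13$ for a root of $\Delta_k$, and $\mu_i=\frac13(\theta_k-2)$ for a root of $s_k$. Consider
\[
\Omega=\prod_{i<j}(z_i-z_j)^{\kappa_{ij}}\prod_i\big(z_i(z_i-1)\big)^{\mu_i}\,dz_1\wedge\dots\wedge dz_N.
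\]
Its $24$-th power is a symmetric rational pluricanonical form, and so defines one on $V$.

From $Ca=(d,\dots,d)$ and $a_k=2d\theta_k$ we get $\sum_{j\neq i}\kappa_{ij}+3\mu_i=-2$ for every $i$. So $\Omega$ has exponent $\mu_i$ at $z_i=\infty$ too, and the three points $0,1,\infty$ play symmetric roles.

A boundary divisor of $\overline M_{0,N+3}$ is given by a set $\Xi$ of roots which either collide with one of $0,1,\infty$, or only with each other. Call it {\em marked} or {\em unmarked} accordingly. The log discrepancy of $\Omega$ along it, that is, one plus the order of vanishing, is respectively
\[
A^*=|\Xi|+\sum_{i<j\in\Xi}\kappa_{ij}+\sum_{i\in\Xi}\mu_i,\qquad A=|\Xi|-1+\sum_{i<j\in\Xi}\kappa_{ij}.
\]
Suppose that $\Xi$ contains $p_k$ roots of $\Delta_k$ and $q_k$ roots of $s_k$. Write $|p|=\sum p_k$, and
\[
Q(p,q)=\tfrac14p^TCp-\tfrac12p\cdot q+\tfrac12\sum\theta_kq_k^2.
\]
Expanding the sums gives
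\begin{align}
A^*&=Q(p,q)+\tfrac16|p|+\tfrac13|q|-\tfrac16\theta\cdot q,\label{equ:marked}\\
A&=Q(p,q)+\tfrac12|p|+|q|-\tfrac12\theta\cdot q-1.\label{equ:unmarked}
\end{align}

\begin{lemma}\label{lem:estimate}\
\begin{enumerate}
\item $A^*\geq\frac16|p|+\frac13|q|-\frac16\theta\cdot q$ and $A^*\geq\frac13|q|$. If $q=0$, then $A^*\geq\frac12p_k$ for every $k$.
\item If $\Xi$ is an adjacent pair, then $A=\frac12$. For any other $\Xi$ with $|\Xi|\geq2$, we have $A\geq p_k$ and $A\geq q_k$ for every $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $C^{-1}$ has positive entries and row sums $2\theta_k$. Hence $q^TC^{-1}q\leq2\sum\theta_kq_k^2$, and for all real vectors
\begin{equation}\label{equ:square}
Q(p,q)\geq\tfrac14(p-C^{-1}q)^TC(p-C^{-1}q)\geq0.
\end{equation}
Put $p_0=p_{n+1}=0$ and $\delta_i=p_{i+1}-p_i$. For integral $p$ we have $p^TCp=\sum\delta_i^2\geq2\max p_k$. This gives the first and third bounds in (1).

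Let $H$ be the support of $q$. For $0\leq\tau\leq1$, let $q^\tau$ be obtained from $q$ by subtracting $\tau$ on $H$. Then
\begin{equation}\label{equ:shift}
Q(p,q)=Q(p,q^\tau)-\frac\tau2\sum_{k\in H}p_k+\sum_{k\in H}\theta_k\Big(\tau q_k-\frac{\tau^2}2\Big).
\end{equation}
With $\tau=\frac13$ we get $Q(p,q)\geq-\frac16|p|+\frac5{18}\theta\cdot q$. By (\ref{equ:marked}), this finishes (1).

For (2), take $\tau=1$ and write $e=q^1$. Then (\ref{equ:unmarked}) and (\ref{equ:shift}) give
\begin{equation}\label{equ:A}
A+1=Q(p,e)+\tfrac12\sum_{k\notin H}p_k+|H|+|e|+\tfrac12\theta\cdot e.
\end{equation}

If all $p_k,q_k\leq1$, the adjacency graph of $\Xi$ is a forest, and $A$ is $|\Xi|-1$ minus half the number of its edges. So $A\geq1$, except for an adjacent pair.

Suppose $M=\max q_k\geq2$. By (\ref{equ:A}) we have $A\geq|q|-1+\frac12(M-1)$, which is at least $M$ if $|q|\geq3$. If $|q|=2$, then $e$ is the $k$-th basis vector for some $k$. In that case $Q(p,e)\geq\frac12\theta_k$, so $A\geq\theta_k+1\geq2$.

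Finally suppose $M=\max p_k\geq2$. Put $g=C^{-1}e$, with $g_0=g_{n+1}=0$, and $b_i=g_{i+1}-g_i$. The sequence $g$ is concave, and the largest entry in the $k$-th column of $C^{-1}$ is $4\theta_k/(n+1)$. Therefore
\[
\frac23\sum|b_i|=\frac43\max g_k\leq\sum_k\frac{16\,\theta_ke_k}{3(n+1)}\leq|e|+\frac12\theta\cdot e.
\]
The last step uses $\theta_k\leq(n+1)^2/16$ and the inequality $x/3-x^2/32\leq1$.

Let $\Pi$ be a maximal interval on which $p$ is positive and which contains an index where $p_k=M$. The $|\Pi|+1$ differences $\delta_i$ adjoining its elements have $\sum|\delta_i|\geq2M$. By (\ref{equ:square}) we have $Q(p,e)\geq\frac14\sum(\delta_i-b_i)^2$. Since $\frac14x^2+\frac12\geq\frac23|x|$ for all real $x$,
\[
Q(p,e)+\tfrac12(|\Pi|+1)\geq\tfrac43M-\tfrac23\sum|b_i|.
\]
Each $k\in\Pi$ contributes at least $\frac12$ to $\frac12\sum_{k\notin H}p_k+|H|$, and an index with $p_k=M$ contributes at least $1$. So (\ref{equ:A}) gives $A\geq\frac43M-1$. This is at least $M$ when $M\geq3$. When $M=2$, the previous case lets us assume all $q_k\leq1$. Then $A\in\frac12\ZZ$ and $A\geq\frac53$, so $A\geq2$.
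\end{proof}

\subsection{Regularity on the fibers}

\begin{proposition}\label{prop:no-pole}
Let $\nu$ be a $\ZZ$-valued divisorial valuation on a component of $V$. Suppose that $\nu(\chi_k(f(0)))=\nu(\chi_k(f(1)))=0$ for all $k$. Then $\Omega^{24}$ has no pole along $\nu$.
\end{proposition}

\begin{proof}
We must show that the log discrepancy $a(\nu)$ of $\Omega$ is at least $1$. Extend $\nu$, without rescaling, to the field generated by the roots. This does not change the log discrepancy.

The points $0,1,\infty,z_1,\dots,z_N$ span a metric tree. Its bounded edges correspond to the boundary divisors of $\overline M_{0,N+3}$ through the center of $\nu$, and the length $\ell_\Xi$ of an edge is the value of $\nu$ on a local equation. As the boundary has normal crossings,
\begin{equation}\label{equ:tree}
a(\nu)\geq\sum_{\text{marked}}\ell_\Xi A^*(\Xi)+\sum_{\text{unmarked}}\ell_\Xi A(\Xi).
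\end{equation}
All terms are nonnegative by Lemma \ref{lem:estimate}.

For $x\in\{0,1,\infty\}$, let $(p^x,q^x)$ be the sum of $\ell_\Xi\cdot(p,q)(\Xi)$ over the edges marked by $x$. Write $\nu(\Delta_k)$ for the least valuation of a coefficient of $\Delta_k$. Then
\[
p_k^x=\nu(\Delta_k(x))-\nu(\Delta_k)\quad(x=0,1),\qquad p_k^\infty=-\nu(\Delta_k),
\]
and similarly for $q^x$ and $s_k$. So these are nonnegative integer vectors. The hypothesis on $\nu$ says that $q^x-Cp^x$ is independent of $x$.

Suppose that all three $(p^x,q^x)$ are nonzero. By Lemma \ref{lem:estimate}(1), the edges marked by $x$ contribute at least $\frac13$ to (\ref{equ:tree}) if $q^x\neq0$, and at least $\frac12$ if $q^x=0$. So $a(\nu)\geq1$.

Suppose that one of them is zero and another, $(p^x,q^x)$, is not. Then $q^x=Cp^x$, and all entries of $p^x=C^{-1}q^x$ are positive. Hence $|p^x|\geq n\geq4$ and $|q^x|=p^x_1+p^x_n\geq2$. Also $\theta\cdot q^x=\frac12|p^x|$. The first bound of Lemma \ref{lem:estimate}(1) gives
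\[
a(\nu)\geq\tfrac1{12}|p^x|+\tfrac13|q^x|\geq1.
\]

It remains to treat the case without marked edges. All roots are then integral, with residues different from $0$ and $1$. If the residues are distinct, $\Omega^{24}$ is the pullback of a form regular at the center of $\nu$, and there is nothing to prove.

Otherwise let $\Xi$ be the set of all roots with a given residue, where $|\Xi|\geq2$. Let $M$ be the largest of its numbers $p_k,q_k$. Pass to the completion at $\nu$ and make its residue field algebraically closed. Over this field each root in $\Xi$ has degree at most $M$, by Hensel's lemma. So it differs from its residue by an element of valuation at least $1/M$, and $\ell_\Xi\geq1/M$. Lemma \ref{lem:estimate}(2) gives $a(\nu)\geq1$, unless $\Xi$ is an adjacent pair $\{w,z\}$ with $\Delta_k(w)=0$. In that case $w$ lies in the complete field, and (\ref{equ:sqrt}) gives $\ell_\Xi=\nu(w-z)=2\nu(y_k(w))$. Thus $\ell_\Xi\geq2$, and again $a(\nu)\geq1$.
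\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quadrics}]
We have seen that free maps of class $\beta_d$ exist. Place the three markings at $0,1,\infty$, and use $G$ to normalize the image of $\infty$. The components of a general nonempty fiber of $\ev$ are then birational to components of a general nonempty fiber of
\[
V_0\to X^2,\qquad f\mapsto(f(0),f(1)),
\]
where $V_0$ is a component of $V$. Choose a smooth projective model of $V_0$ on which this map is regular. By Proposition \ref{prop:no-pole}, $\Omega^{24}$ has no pole along any divisor dominating the image. By adjunction it gives a nonzero regular pluricanonical form on each component of a general fiber.

For large $d$ these fibers have positive dimension, so they are not uniruled. The class $\beta_d$ has degree at least $d$ on every $B$-stable prime divisor. Hence, for any given $\beta_0$, the class $\beta_d-\beta_0$ is nef for large $d$. A component as in Definition \ref{def:rsc} would generically parametrize free maps, so that definition fails for $m=3$.
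\end{proof}

\end{document}
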